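\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\horn}{\mathrm{Horn}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\un}{\mathbf{1}}

\begin{document}

\title{$\horn(p,q)$ from $\horn(p+q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Paradan's recursive description of the cone $\horn(p,q)$. A determinant
computation identifies the multiplicities that define this cone with Littlewood--Richardson
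coefficients of $U(p+q)$. The recursion is then read off from the classical Horn inequalities.
\end{abstract}

\tableofcontents

\section{Introduction}

The Horn problem for a Lie group asks which adjoint orbits lie in the sum of two given ones. For
$U(n)$, the answer is a system of linear inequalities built by induction on $n$. P.-E. Paradan
\cite{Paradan-pq} found a system of the same kind for the holomorphic orbits of $U(p,q)$. We show
that the second result can be deduced from the first by an elementary argument.

\subsection{Horn's conjecture}

We keep the notation of \cite{Paradan-pq}. Let $\Ccal_n\subset\Rbb^n$ be the cone of weakly
decreasing sequences, $\wedge^+_n=\Ccal_n\cap\Zbb^n$, and $\un_n=(1,\ldots,1)\in\Zbb^n$. We write
$\Pcal^n_d$ for the set of subsets of $[n]=\{1,\ldots,n\}$ with $d$ elements. For
$\alpha\in\Rbb^n$ and $I=\{i_1<\cdots<i_d\}\in\Pcal^n_d$, put
$$
|\alpha|=\sum_{i\in[n]}\alpha_i,\qquad |\alpha|_I=\sum_{i\in I}\alpha_i,\qquad
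\lambda(I)=(n-d+a-i_a)_{a\in[d]}\in\wedge^+_d .
$$
Thus $\lambda(I)_a$ counts the elements of the complement $I^c$ that exceed $i_a$, and
$0\leq\lambda(I)_a\leq n-d$.

The set $\horn(n)\subset(\Ccal_n)^3$ consists of the spectra of the triples $(X,Y,X+Y)$ of
Hermitian $n\times n$ matrices. It is invariant under translation by
$(u\un_n,v\un_n,(u+v)\un_n)$ for $u,v\in\Rbb$. We call $(I,J,K)\in(\Pcal^n_d)^3$ a
{\em Horn triple} of $[n]$ if $d\in[n-1]$ and $(\lambda(I),\lambda(J),\lambda(K))\in\horn(d)$.

For $\alpha\in\wedge^+_n$, let $V_\alpha$ be the irreducible $U(n)$-module of highest weight
$\alpha$. The Littlewood--Richardson coefficient $c(\alpha,\beta,\gamma)$ is the multiplicity of
$V_\gamma$ in $V_\alpha\otimes V_\beta$. We will use the solution of Horn's conjecture \cite{Horn}
by A. Klyachko \cite{Klyachko} and by A. Knutson and T. Tao \cite{Knutson-Tao}, in the following
form.\footnote{See Theorems 1, 2 and 11 of \cite{Fulton}. To pass to the conventions used there,
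replace each vector $\alpha$ by $(-\alpha_n,\ldots,-\alpha_1)$ and each index $i$ by $n+1-i$.}

\begin{theo}[Klyachko, Knutson--Tao]\label{theo:horn}
Let $\alpha,\beta,\gamma\in\Ccal_n$.
\begin{enumerate}
\item $(\alpha,\beta,\gamma)\in\horn(n)$ if and only if $|\alpha|+|\beta|=|\gamma|$ and
$|\alpha|_I+|\beta|_J\leq|\gamma|_K$ for every Horn triple $(I,J,K)$ of $[n]$.
\item If $\alpha,\beta,\gamma$ are integral, then $(\alpha,\beta,\gamma)\in\horn(n)$ if and only if
$c(\alpha,\beta,\gamma)\neq0$.
\end{enumerate}
\end{theo}

\subsection{The cone $\horn(p,q)$}

Let $p,q\geq1$. A pair $A=(A',A'')\in\wedge^+_p\times\wedge^+_q$ gives the irreducible module
$V_A=V_{A'}\otimes V_{A''}$ of $U(p)\times U(q)$. This group also acts on
$M_{p,q}=\Cbb^p\otimes(\Cbb^q)^*$.

\begin{defi}
For $A,B,C\in\wedge^+_p\times\wedge^+_q$, let $m(A,B,C)$ be the multiplicity of $V_C$ in
$V_A\otimes V_B\otimes\Sym(M_{p,q})$. We set
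$$
\horn^\Zbb(p,q)=\{(A,B,C),\ m(A,B,C)\neq0\},\qquad
\horn(p,q)=\overline{\Qbb^{>0}\cdot\horn^\Zbb(p,q)} .
$$
\end{defi}

The numbers $m(A,B,C)$ govern the tensor products of holomorphic discrete series of $U(p,q)$
\cite{Jakobsen-Vergne}, and the cone $\horn(p,q)\subset(\Ccal_p\times\Ccal_q)^3$ governs the sums
of holomorphic orbits \cite{Paradan-hol}. These two interpretations are not needed below.

\subsection{Statement of the main result}

For $A=(A',A'')\in\Rbb^p\times\Rbb^q$ and $I=(I',I'')\in\Pcal^p_r\times\Pcal^q_s$, we write
$$
|A|=|A'|+|A''|,\qquad |A|_I=|A'|_{I'}+|A''|_{I''},\qquad \lambda(I)=(\lambda(I'),\lambda(I'')).
$$
Here $\lambda(I')$ is computed in $[p]$ and $\lambda(I'')$ in $[q]$. We prove the main theorem of
\cite{Paradan-pq}.

\begin{theo}[Paradan]\label{theo:main}
For $p\geq q\geq1$, the cone $\horn(p,q)$ is cut out in $(\Ccal_p\times\Ccal_q)^3$ by the following
relations on $(A,B,C)$.
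\begin{itemize}
\item[{\rm(a)}] $\boxed{|A|+|B|=|C|}$.
\item[{\rm(b)}] $\boxed{|A'|+|B'|\leq|C'|}$.
\item[{\rm(c)}] For $r\in[p-1]$ and $I',J',K'\in\Pcal^p_r$:
\begin{align*}
\boxed{|A'|_{I'}+|B'|_{J'}\leq|C'|_{K'}}\quad&\text{if }
(\lambda(I'),\lambda(J'),\lambda(K'))\in\horn(r),\tag{c1}\\
\boxed{|A'|_{I'}+|B'|_{J'}\geq|C'|_{K'}}\quad&\text{if }
(\lambda(I'),\lambda(J'),\lambda(K')+(q\!+\!p\!-\!r)\un_r)\in\horn(r).\tag{c2}
\end{align*}
\item[{\rm(d)}] For $s\in[q-1]$ and $I'',J'',K''\in\Pcal^q_s$:
\begin{align*}
\boxed{|A''|_{I''}+|B''|_{J''}\geq|C''|_{K''}}\quad&\text{if }
(\lambda(I''),\lambda(J''),\lambda(K'')+(q\!-\!s)\un_s)\in\horn(s),\tag{d1}\\
\boxed{|A''|_{I''}+|B''|_{J''}\leq|C''|_{K''}}\quad&\text{if }
(\lambda(I''),\lambda(J''),\lambda(K'')-p\un_s)\in\horn(s).\tag{d2}
\end{align*}
\item[{\rm(e)}] For $r\in[p-1]$ and $s\in[q-1]$ with $r\geq s$, and
$I,J,K\in\Pcal^p_r\times\Pcal^q_s$:
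$$
\boxed{|A|_I+|B|_J\leq|C|_K}\quad\text{if }
\big(\lambda(I),\lambda(J),\lambda(K)+(0,(r-p)\un_s)\big)\in\horn(r,s).
$$
\end{itemize}
\end{theo}

\subsection{Earlier proofs and method}

We know of two earlier proofs. The original one \cite{Paradan-pq} describes a Kirwan polyhedron by
Ressayre's data, computes Euler classes on products of Grassmannians, and uses the saturation
theorems of Knutson--Tao and of Derksen--Weyman \cite{Derksen-Weyman}. The second one, by
V. Baldoni and M. Vergne \cite{Baldoni-Vergne}, realizes $m(A,B,C)$ on a quiver with six vertices
and applies the Horn-type theorem for general quivers of \cite{BVW}. Both rest on extensions of the
results behind Theorem \ref{theo:horn} to a more general setting.

No such extension is used here. Besides Theorem \ref{theo:horn}, we only need Weyl's character
formula and the invariance of Littlewood--Richardson coefficients under conjugation of partitions.
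For $X=(X',X'')\in\Rbb^p\times\Rbb^q$ and $t\in\Rbb$, define
$$
X[t]=(X''+t\un_q,\ X')\in\Rbb^{q+p}.
$$
Note that the two blocks have been exchanged. We prove that
\begin{equation}\label{eq:stable}
m(A,B,C)=c(A[t],B[t],C[2t])
\end{equation}
in an explicit range, and we apply this identity twice. Applied to $(A,B,C)$ with $t$ large, it
gives the inequalities of $\horn(p,q)$. Applied with $t=p-r$ to the partitions that index these
inequalities, it gives the recursion, including the shift $(r-p)\un_s$ in (e).

The stabilization of Littlewood--Richardson coefficients along such rays is a known phenomenon:
see \cite[\S5.1]{Paradan-stab}, where the limit is expressed by means of a symmetric algebra. The
second application needs a precise range, so we prove (\ref{eq:stable}) from scratch. We have not
found the deduction of Theorem \ref{theo:main} from Theorem \ref{theo:horn} in the literature.

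\subsection{Example}

Take $(p,q)=(2,1)$, so that $A[t]=(a_3+t,a_1,a_2)$. The twelve inequalities of $\horn(3)$ can be
written $\alpha_i+\beta_j\leq\gamma_{i+j-3}$ and $\alpha_i+\beta_j\geq\gamma_{i+j-1}$. Evaluate them
at $(A[t],B[t],C[2t])$. Seven of them hold automatically for large $t$. The other five do not
involve $t$:
$$
\boxed{\begin{array}{c}
a_2+b_2\leq c_2,\qquad a_2+b_1\leq c_1,\qquad a_1+b_2\leq c_1,\\
a_3+b_3\geq c_3,\qquad a_1+b_1\geq c_2.
\end{array}}
$$
Together with (a), they form the description of $\horn(2,1)$ given in \cite{Paradan-pq}.

\subsection{Outline of the article}

Identity (\ref{eq:stable}) is proved in \S\ref{sec:stable}. In \S\ref{sec:cone}, we deduce a uniform
system of inequalities for $\horn(p,q)$ and its recursive form. In \S\ref{sec:proof}, we sort these
inequalities into the families (b)--(e).

\section{Stable Littlewood--Richardson coefficients}\label{sec:stable}

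For $z=(z_1,\ldots,z_k)$ and $\alpha\in\wedge^+_k$, let
$a_\alpha(z)=\det(z_j^{\alpha_i+k-i})_{i,j\in[k]}$. In particular $a_0(z)=\prod_{i<j}(z_i-z_j)$.
Weyl's formula says that the character of $V_\alpha$ is $s_\alpha=a_\alpha/a_0$. Hence the
multiplicity of $V_\gamma$ in a $U(k)$-module with character $\chi$ is the coefficient of
$z^{\gamma+\rho_k}$ in $a_0\chi$, where $\rho_k=(k-1,\ldots,1,0)$.

From now on, $n=p+q$.

\begin{prop}\label{prop:stable}
Let $p,q\geq1$, $A,B,C\in\wedge^+_p\times\wedge^+_q$ and $t,N\in\Zbb$. Suppose that, in each of the
vectors $A[t]$, $B[t]$, $C[2t]$, the first $q$ coordinates are at least $N$ and the last $p$
coordinates lie between $0$ and $N$. Then
$$
m(A,B,C)=c(A[t],B[t],C[2t]).
$$
\end{prop}

{\em Proof.} The multiplicity $m$ does not change if we twist $V_A,V_B,V_C$ by the characters
$\det^t,\det^t,\det^{2t}$ of $U(q)$. So we may assume that $t=0$. Write $\alpha=A[0]$,
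$\beta=B[0]$ and $\gamma=C[0]$. These are partitions, by hypothesis.

We use the variables $z=(y_1,\ldots,y_q,x_1,\ldots,x_p)$ and work in the ring
$\Zbb[y_1^{\pm1},\ldots,y_q^{\pm1}][[x_1,\ldots,x_p]]$, modulo the ideal $\Ical$ generated by
$x_1^{N+p},\ldots,x_p^{N+p}$. The characters of $V_A$ and $\Sym(M_{p,q})$ are the elements
$$
\chi_A=s_{A'}(x)\,s_{A''}(y)\qquad\text{and}\qquad H=\prod_{i,j}(1-x_i/y_j)^{-1}
$$
of this ring. Put $D=(y_1\cdots y_q)^p\,a_0(x)\,a_0(y)$. Since
$a_0(z)=a_0(x)\,a_0(y)\prod_{i,j}(y_j-x_i)$, we have
$$
D=H\,a_0(z).
$$

Consider the matrix that defines $a_\alpha(z)$. Its entries in the first $q$ rows and the last $p$
columns are the monomials $x_j^{A''_i+n-i}$ with $i\leq q$. They belong to $\Ical$, because
$A''_i+n-i\geq N+p$. The matrix is therefore block triangular modulo $\Ical$, and
$$
a_\alpha(z)\equiv(y_1\cdots y_q)^p\,a_{A''}(y)\,a_{A'}(x)=D\,\chi_A .
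$$
In the same way $a_\beta(z)\equiv D\,\chi_B$. Hence, modulo $\Ical$,
\begin{equation}\label{eq:congruence}
a_\alpha(z)\,s_\beta(z)\ \equiv\ \chi_A\,D\,s_\beta(z)\ =\ \chi_A\,H\,a_\beta(z)\ \equiv\
D\,\chi_A\,\chi_B\,H .
\end{equation}

The monomial $z^{\gamma+\rho_n}=(y_1\cdots y_q)^p\,x^{C'+\rho_p}\,y^{C''+\rho_q}$ has degree at most
$N+p-1$ in each $x_i$, so it occurs in no element of $\Ical$. It therefore has the same coefficient
at both ends of (\ref{eq:congruence}). On the left, this coefficient is $c(\alpha,\beta,\gamma)$. On
the right, it is the coefficient of $x^{C'+\rho_p}y^{C''+\rho_q}$ in
$a_0(x)\,a_0(y)\,\chi_A\chi_BH$, which is $m(A,B,C)$ by Weyl's formula for $U(p)\times U(q)$.
$\Box$

\section{Convex cone $\horn(p,q)$}\label{sec:cone}

In this section, $p,q\geq1$ are arbitrary. For $0\leq r\leq p$, $0\leq s\leq q$ and
$I=(I',I'')\in\Pcal^p_r\times\Pcal^q_s$, let
$$
\bar I=I''\cup(q+I')\ \in\ \Pcal^n_{r+s}.
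$$
Each subset of $[n]$ is obtained exactly once in this way. The definitions give
\begin{equation}\label{eq:bar}
|X[t]|_{\bar I}=|X|_I+ts,\qquad\qquad
\lambda(\bar I)=\big(\lambda(I'')+(p-r)\un_s,\ \lambda(I')\big).
\end{equation}

\begin{defi}
For $1\leq r+s\leq n-1$, let $\Tcal_{r,s}$ be the set of
$(I,J,K)\in(\Pcal^p_r\times\Pcal^q_s)^3$ such that $(\bar I,\bar J,\bar K)$ is a Horn triple of
$[n]$.
\end{defi}

\subsection{Inequalities}

\begin{prop}\label{prop:cone}
The cone $\horn(p,q)$ is cut out in $(\Ccal_p\times\Ccal_q)^3$ by the equality $|A|+|B|=|C|$ and
the inequalities
\begin{equation}\label{eq:uniform}
\boxed{|A|_I+|B|_J\leq|C|_K},\qquad (I,J,K)\in\bigcup_{r,s}\Tcal_{r,s}.
\end{equation}
Its integral points are exactly the elements of $\horn^\Zbb(p,q)$.
\end{prop}

{\em Proof.} Let $P$ be the cone cut out by these relations. It is a rational polyhedral cone, so
its rational points are dense in it. Both assertions will follow if we show that an integral triple
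$(A,B,C)\in(\wedge^+_p\times\wedge^+_q)^3$ lies in $P$ if and only if $m(A,B,C)\neq0$.

Neither condition changes when $(k\un_p,k\un_p,2k\un_p)$ is added to $(A',B',C')$, with $k\in\Zbb$.
So we may assume that the coordinates of $A',B',C'$ lie between $0$ and some integer $N$.
Proposition \ref{prop:stable} then applies to every large integer $t$. Fix such a $t$. By Theorem
\ref{theo:horn} and (\ref{eq:bar}), we have $m(A,B,C)\neq0$ if and only if $|A|+|B|=|C|$ and
\begin{equation}\label{eq:t}
|A|_I+|B|_J\ \leq\ |C|_K+t\,(2s_K-s_I-s_J)
\end{equation}
for every Horn triple $(\bar I,\bar J,\bar K)$ of $[n]$. Here $s_I,s_J,s_K$ are the cardinalities of
$I'',J'',K''$.

Let $\omega=(\un_q,0,\ldots,0)\in\Ccal_n$. The triples $(\omega,0,\omega)$ and $(0,\omega,\omega)$
clearly lie in $\horn(n)$. For them, the inequality attached to $(\bar I,\bar J,\bar K)$ reads
$s_I\leq s_K$ and $s_J\leq s_K$ respectively. So there are two cases.
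\begin{itemize}
\item If $s_I=s_J=s_K$, then $(I,J,K)$ belongs to some $\Tcal_{r,s}$, and (\ref{eq:t}) is
(\ref{eq:uniform}).
\item Otherwise $2s_K-s_I-s_J>0$, and (\ref{eq:t}) holds as soon as $t$ is large enough.
\end{itemize}
There are finitely many Horn triples, so we can choose $t$ such that all the inequalities of the
second kind hold. The conditions that remain are those defining $P$. $\Box$

\subsection{Recursion}

\begin{prop}\label{prop:recursion}
Let $r\in[p-1]$, $s\in[q-1]$ and $I,J,K\in\Pcal^p_r\times\Pcal^q_s$. Then
$$
(I,J,K)\in\Tcal_{r,s}\iff
\big(\lambda(I),\lambda(J),\lambda(K)+(0,(r-p)\un_s)\big)\in\horn(r,s).
$$
\end{prop}

{\em Proof.} Put $t=N=p-r$ and $L=\lambda(K)+(0,-t\un_s)\in\wedge^+_r\times\wedge^+_s$. By
(\ref{eq:bar}),
$$
\lambda(\bar I)=\lambda(I)[t],\qquad\lambda(\bar J)=\lambda(J)[t],\qquad\lambda(\bar K)=L[2t].
$$
In each of these vectors, the first $s$ coordinates are at least $N$ and the last $r$ coordinates
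lie between $0$ and $N$. Proposition \ref{prop:stable}, for the group $U(r)\times U(s)$, gives
$$
c(\lambda(\bar I),\lambda(\bar J),\lambda(\bar K))=m(\lambda(I),\lambda(J),L).
$$
By Theorem \ref{theo:horn}, the left side is non-zero if and only if $(I,J,K)\in\Tcal_{r,s}$. By the
last assertion of Proposition \ref{prop:cone}, applied to $(r,s)$, the right side is non-zero if and
only if $(\lambda(I),\lambda(J),L)\in\horn(r,s)$. $\Box$

\begin{rem}{\rm
The inequalities of Proposition \ref{prop:cone} are exactly those of $\horn(n)$ that become
equalities at $(\omega,\omega,2\omega)$. The same is true of the inequalities defining the chambers.
Up to the exchange of the blocks, $\horn(p,q)$ is therefore the tangent cone of $\horn(p+q)$ at this
point.}
\end{rem}

\section{Proof of the main result}\label{sec:proof}

Let $p\geq q\geq1$. By Proposition \ref{prop:cone}, it remains to check that, in the presence of
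(a), the inequalities (\ref{eq:uniform}) are those listed in (b)--(e). The families (c2) and (d1)
are stated in terms of complementary sets, so we first recall a standard duality.

\begin{lem}\label{lem:complement}
Let $d\in[n-1]$ and $e=n-d$. A triple $(I,J,K)\in(\Pcal^n_d)^3$ is a Horn triple if and only if
$(\lambda(I^c),\lambda(J^c),\lambda(K^c)+d\un_e)\in\horn(e)$.
\end{lem}

{\em Proof.} Write $I^c=\{j_1<\cdots<j_e\}$, and let $\lambda(I)^\vee\in\wedge^+_e$ be the partition
conjugate to $\lambda(I)$. We have $\lambda(I)_a\geq e+1-b$ if and only if $i_a<j_b$. Hence
$$
\lambda(I)^\vee_{e+1-b}=\sharp\{a,\ i_a<j_b\}=d-\lambda(I^c)_b,
$$
which means that $V_{\lambda(I^c)}=(V_{\lambda(I)^\vee})^*\otimes\det^d$. The same holds for $J$ and
$K$. A Littlewood--Richardson coefficient is unchanged when the three partitions are conjugated
\cite[I.(3.8)]{Macdonald}, and when the three modules are dualized. Therefore
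$$
c(\lambda(I),\lambda(J),\lambda(K))=c(\lambda(I^c),\lambda(J^c),\lambda(K^c)+d\un_e),
$$
and we conclude with the second part of Theorem \ref{theo:horn}. $\Box$

\medskip

The five cases below cover all the pairs $(r,s)$ with $1\leq r+s\leq n-1$. In each of them,
partitions are computed with (\ref{eq:bar}).

\subsection{$s=0$ and $0<r\leq p$}

We have $\lambda(\bar I)=\lambda(I')$. For $r<p$, the set $\Tcal_{r,0}$ thus gives (c1). For $r=p$,
the only candidate has $I'=J'=K'=[p]$. Its three partitions vanish, so it belongs to $\Tcal_{p,0}$,
and it gives (b).

\subsection{$r=0$ and $0<s\leq q$}

We have $\lambda(\bar I)=\lambda(I'')+p\un_s$. After subtracting $(p\un_s,p\un_s,2p\un_s)$, the
condition defining $\Tcal_{0,s}$ becomes
$(\lambda(I''),\lambda(J''),\lambda(K'')-p\un_s)\in\horn(s)$. For $s<q$, this gives (d2). For $s=q$,
it gives nothing, since $(0,0,-p\un_q)\notin\horn(q)$.

\subsection{$s=q$ and $0<r<p$}

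Let $I_o,J_o,K_o$ be the complements of $I',J',K'$ in $[p]$. They have $e=p-r\in[p-1]$ elements. In
view of (a), inequality (\ref{eq:uniform}) is equivalent to
$|A'|_{I_o}+|B'|_{J_o}\geq|C'|_{K_o}$. The complement of $\bar I$ in $[n]$ is $q+I_o$, and its
partition is $\lambda(I_o)$. By Lemma \ref{lem:complement}, the condition defining $\Tcal_{r,q}$ is
$$
(\lambda(I_o),\lambda(J_o),\lambda(K_o)+(q+p-e)\un_e)\in\horn(e).
$$
This gives (c2).

\subsection{$r=p$ and $0<s<q$}

Now let $I_o,J_o,K_o$ be the complements of $I'',J'',K''$ in $[q]$. They have $e=q-s\in[q-1]$
elements. In view of (a), inequality (\ref{eq:uniform}) is equivalent to
$|A''|_{I_o}+|B''|_{J_o}\geq|C''|_{K_o}$. The complement of $\bar I$ in $[n]$ is $I_o$. Its partition
is $\lambda(I_o)+p\un_e$, where $\lambda(I_o)$ is computed in $[q]$. We apply Lemma
\ref{lem:complement} with $d=p+q-e$ and subtract $(p\un_e,p\un_e,2p\un_e)$. The condition defining
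$\Tcal_{p,s}$ becomes
$$
(\lambda(I_o),\lambda(J_o),\lambda(K_o)+(q-e)\un_e)\in\horn(e).
$$
This gives (d1).

\subsection{$0<r<p$ and $0<s<q$}

For $r\geq s$, Proposition \ref{prop:recursion} shows that $\Tcal_{r,s}$ gives (e).

For $s>r$, we claim that $\Tcal_{r,s}$ is empty. Suppose that it contains $(I,J,K)$. Then
$(\alpha,\beta,\gamma)=(\lambda(\bar I),\lambda(\bar J),\lambda(\bar K))$ lies in $\horn(r+s)$. The
singletons $\{s\},\{s\},\{s-r\}$ form a Horn triple of $[r+s]$, since their partitions are
$(r),(r),(2r)$. The corresponding inequality and (\ref{eq:bar}) give
$$
\gamma_{s-r}\ \geq\ \alpha_s+\beta_s\ \geq\ 2(p-r).
$$
But the coordinates of $\gamma=\lambda(\bar K)$ are at most $n-r-s=(p-r)+(q-s)$. This number is
smaller than $2(p-r)$, because $q\leq p$ and $s>r$. We have reached a contradiction.

\medskip

The inequalities (\ref{eq:uniform}) are thus exactly (b)--(e), which proves Theorem
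\ref{theo:main}. $\Box$

\begin{thebibliography}{99}

\bibitem{Baldoni-Vergne} V. Baldoni and M. Vergne, {\em Tensor product of holomorphic discrete
series representations of $U(p,q)$ and quivers}, arXiv:2304.02000.

\bibitem{BVW} V. Baldoni, M. Vergne and M. Walter, {\em Horn conditions for quiver
subrepresentations and the moment map}, arXiv:1901.07194.

\bibitem{Derksen-Weyman} H. Derksen and J. Weyman, {\em Semi-invariants of quivers and saturation
for Littlewood--Richardson coefficients}, J. Amer. Math. Soc. {\bf 13} (2000), 467--479.

\bibitem{Fulton} W. Fulton, {\em Eigenvalues, invariant factors, highest weights, and Schubert
calculus}, Bull. Amer. Math. Soc. {\bf 37} (2000), 209--249.

\bibitem{Horn} A. Horn, {\em Eigenvalues of sums of Hermitian matrices}, Pacific J. Math. {\bf 12}
(1962), 225--241.

\bibitem{Jakobsen-Vergne} H. P. Jakobsen and M. Vergne, {\em Restrictions and expansions of
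holomorphic representations}, J. Funct. Anal. {\bf 34} (1979), 29--53.

\bibitem{Klyachko} A. Klyachko, {\em Stable bundles, representation theory and Hermitian
operators}, Selecta Math. {\bf 4} (1998), 419--445.

\bibitem{Knutson-Tao} A. Knutson and T. Tao, {\em The honeycomb model of $GL_n(\Cbb)$ tensor
products I: Proof of the saturation conjecture}, J. Amer. Math. Soc. {\bf 12} (1999), 1055--1090.

\bibitem{Macdonald} I. G. Macdonald, {\em Symmetric functions and Hall polynomials}, second edition,
Oxford University Press, 1995.

\bibitem{Paradan-stab} P.-E. Paradan, {\em Stability property of multiplicities of group
representations}, arXiv:1510.05080.

\bibitem{Paradan-hol} P.-E. Paradan, {\em Horn problem for quasi-hermitian Lie groups},
J. Inst. Math. Jussieu (published online 2022), arXiv:2006.08166.

\bibitem{Paradan-pq} P.-E. Paradan, {\em $\horn(p,q)$}, arXiv:2006.08989.

\end{thebibliography}

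\end{document}
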